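\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{\bf Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\hhh}{\mathbf{h}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title[Willmore deformations via a complex Gauss equation]{Willmore deformations between minimal surfaces in $\hh^{n+2}$ and $\SSS^{n+2}$ via a complex Gauss equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof, without loop groups, of a theorem of C.~Wang and P.~Wang: every minimal surface in $\SSS^{n+2}$ can be deformed locally through Willmore surfaces into a minimal surface in $\hh^{n+2}$, and conversely. The Gauss--Codazzi--Ricci equations of a minimal surface, suitably written, still define a Willmore immersion when the ambient curvature is a complex number. The deformation moves this number from $1$ to $-1$ along the unit circle. We also show that the resulting family is the one originally obtained by dressing.
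\end{abstract}
\maketitle

\section{Introduction}

Minimal surfaces in space forms are the classical examples of Willmore surfaces \cite{Bryant,Ejiri}. Those in hyperbolic space give, for instance, the Willmore tori with umbilic lines of Babich and Bobenko \cite{BB}, and their Willmore energy computes the renormalized area \cite{AM}. In \cite{DW1} Dorfmeister and P.~Wang described Willmore surfaces by the normalized potentials of the DPW method \cite{DPW}, and in \cite{Wang} P.~Wang determined which potentials belong to minimal surfaces. On this basis C.~Wang and P.~Wang \cite{WW} discovered a circle of dressing actions which joins minimal surfaces in $\SSS^{n+2}$ to minimal surfaces in $\hh^{n+2}$.

The last step of their proof is brief, but it rests on the Birkhoff and Iwasawa decompositions for a non-compact group, the DPW correspondence, the reconstruction of a surface from a harmonic map, and the characterization in \cite{Wang}. The survey \cite[Section 9.3]{DW2} records the same approach, and we know of no other proof.

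The key observation of the present paper is that these tools can be replaced by one complex conjugation. Write the Gauss equation of a minimal surface with metric $e^{2u}|\dd z|^2$ and Hopf differential $q$, in a space form of curvature $c$, as
\[
u_{z\bar z}=e^{-u-\bar u}|q|^2-\frac c4e^{2u}.
\]
Together with the Codazzi and Ricci equations, it still defines a Willmore immersion when $c$ and $u$ are \emph{complex}. So it suffices to solve these equations for $c=e^{2it}$, which is done by Picard iteration.

\begin{theorem}\label{thm-main} \textup{(See Section 3.3)}
Let $y:U\to\SSS^{n+2}$ be a conformal minimal immersion of a connected Riemann surface, and let $p\in U$. On some neighbourhood $U'$ of $p$ there is a real analytic family of conformal Willmore immersions $y_t:U'\to\SSS^{n+2}$, $t\in[0,2\pi]$, with $y_0=y_{2\pi}=y|_{U'}$ and with the following properties.
\begin{enumerate}
\item Up to conformal equivalence, $y_0$ and $y_\pi$ are minimal in $\SSS^{n+2}$, while $y_{\pi/2}$ and $y_{3\pi/2}$ are minimal in $\hh^{n+2}$.
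\item If $y_0$ is not totally umbilic and $t\notin\frac\pi2\mathbb Z$, then no open piece of $y_t$ is conformally equivalent to a minimal surface in any space form.
\end{enumerate}
The same holds for a minimal immersion $y$ into $\hh^{n+2}$, with the two space forms exchanged in \textup{(1)}.
\end{theorem}

This contains \cite[Theorem 1.1]{WW} together with the finer geometric conclusions of \cite[Theorems 4.2 and 4.3]{WW}. The point $p$ is arbitrary and may be umbilic. Apart from the contraction principle, the proof uses only the fundamental equations of surface theory and the analyticity of minimal surfaces.

\begin{remark}\
\begin{enumerate}
\item The theorem and the family are due to \cite{WW}; our contribution is the proof.
\item The closest antecedent of our equation is in the work of Ma and C.~Wang \cite[Section 2]{MW} on Ejiri's S-Willmore surfaces \cite{Ejiri}. Their invariants $\mu,\rho$ satisfy $\rho_{\bar z}=\bar\mu\rho$. Lemma \ref{lem-willmore} is an integrated converse of this identity, with $\bar\mu=2u_{\bar z}$ and $\rho=-\frac c2e^{2u}$. Related Toda systems in low codimension appear in \cite{Babich,MW}.
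\item Lemma \ref{lem-picard} is the classical iteration for a Goursat problem. Prescribing the data on $\bar z=0$ is suggested by Wu's formula \cite{Wu}.
\end{enumerate}
\end{remark}

The paper is arranged as follows. Section 2 collects the standard equations, and Section 3 proves Theorem \ref{thm-main}. Section 4, which that proof does not need, computes the normalized potentials of our surfaces and compares them with those of \cite{WW}.

\section{Surface theory of Willmore surfaces and minimal surfaces}

In this section we recall the equations of a surface in the conformal sphere, and then those of a minimal surface in a space form. Inner products are extended complex bilinearly, $|q|^2=\langle q,\bar q\rangle$, and $\bar f_z$ means $\partial_z(\bar f)$.

\subsection{Willmore surfaces in $\SSS^{n+2}$}
Our reference is \cite[Section 3]{BPP}. View $\SSS^{n+2}$ as the set of rays in the forward light cone $\mathcal C_+\subset\R^{n+4}_1$. A conformal immersion $y$ of a disk with coordinate $z$ has a unique lift $Y$ to $\mathcal C_+$ with $|\dd Y|^2=|\dd z|^2$. Put $V=\mathrm{Span}\{Y,\mathrm{Re}\,Y_z,\mathrm{Im}\,Y_z,Y_{z\bar z}\}$, and let $N\in V$ be the null vector with $\langle N,Y\rangle=-1$ and $\langle N,Y_z\rangle=0$.

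An orthonormal frame identifies $V^\perp\otimes\C$ with $\C^n$. The normal connection becomes $D_z=\partial_z+a$, $D_{\bar z}=\partial_{\bar z}+\bar a$, where $a$ takes values in $\mathfrak{so}(n,\C)$. With $\psi$ any normal section, the structure equations are
\begin{equation}\label{eq-structure}
\begin{aligned}
Y_{zz}&=-\tfrac s2Y+\kappa,& N_z&=-2|\kappa|^2Y_z-sY_{\bar z}+2D_{\bar z}\kappa,\\
Y_{z\bar z}&=-|\kappa|^2Y+\tfrac12N,\quad& \psi_z&=D_z\psi+2\langle\psi,D_{\bar z}\kappa\rangle Y-2\langle\psi,\kappa\rangle Y_{\bar z}.
\end{aligned}
\end{equation}
They define the Schwarzian $s$ and the conformal Hopf differential $\kappa\in\C^n$. Their integrability conditions are
\begin{equation}\label{eq-integ}
\left\{\begin{aligned}
&\tfrac12\bar s_z=(|\kappa|^2)_{\bar z}+2\langle D_{\bar z}\kappa,\bar\kappa\rangle,\\
&\mathrm{Im}\,(D_{\bar z}D_{\bar z}\kappa+\tfrac{\bar s}2\kappa)=0,\\
&a_{\bar z}-\bar a_z=[a,\bar a]+2(\bar\kappa\kappa^\top-\kappa\bar\kappa^\top).
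\end{aligned}\right.
\end{equation}
By the Frobenius theorem, every solution $(s,\kappa,a)$ of \eqref{eq-integ} on a disk comes from a conformal immersion of that disk. The immersion is determined by its frame at one point, so it is unique up to a conformal transformation. It is Willmore exactly when
\begin{equation}\label{eq-willmore}
D_{\bar z}D_{\bar z}\kappa+\tfrac{\bar s}2\kappa=0.
\end{equation}

\subsection{Minimal surfaces in space forms}
The space form of curvature $c\in\R$ lies conformally in $\SSS^{n+2}$ as a section $Q_c=\{X\in\mathcal C_+\mid\langle X,v\rangle=-1\}$, where $\langle v,v\rangle=-c$. A conformal minimal immersion $X$ into $Q_c$, with metric $e^{2u}|\dd z|^2$ and normal-valued Hopf differential $q$, satisfies
\[
X_{zz}=2u_zX_z+q,\qquad X_{z\bar z}=\langle X_z,X_{\bar z}\rangle(v-cX).
\]
Smooth solutions of analytic elliptic systems are real analytic \cite{Morrey}, so $X$ is real analytic by the second equation. That equation also shows that $V^\perp$ is the normal bundle of $X$ in $Q_c$. Since $Y=e^{-u}X$, the first equation gives
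\begin{equation}\label{eq-ansatz}
\kappa=e^{-u}q,\qquad \bar s=2(u_{\bar z\bar z}-u_{\bar z}^2).
\end{equation}
The Gauss, Codazzi and Ricci equations of $X$ are
\begin{equation}\label{eq-gcr}
\left\{\begin{aligned}
&u_{z\bar z}=e^{-u-\bar u}\langle q,\bar q\rangle-\tfrac c4e^{2u},\\
&q_{\bar z}+\bar aq=0,\\
&a_{\bar z}-\bar a_z=\Omega,\qquad \Omega:=[a,\bar a]+2e^{-u-\bar u}(\bar qq^\top-q\bar q^\top).
\end{aligned}\right.
\end{equation}
Conversely, by Bonnet's theorem, a solution of \eqref{eq-gcr} on a disk with $u$ real and $c$ a real constant comes from a minimal immersion into $Q_c$.

\section{Willmore deformations of minimal surfaces in $\SSS^{n+2}$ and $\hh^{n+2}$}

We first show that complex solutions of \eqref{eq-gcr} give Willmore surfaces. Then we construct such solutions and decide which of the surfaces are minimal. Theorem \ref{thm-main} needs only constant $c$; we allow holomorphic $c$, at no extra cost, for use in Section 4.

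\subsection{The complex Gauss equation}

\begin{lemma}\label{lem-willmore}
Let $(u,q,a)$ solve \eqref{eq-gcr} on a disk, with $u$ complex-valued and $c$ holomorphic. Define $\kappa$ and $s$ by \eqref{eq-ansatz}. Then $(s,\kappa,a)$ are the invariants of a conformal Willmore immersion of the disk into $\SSS^{n+2}$.
\end{lemma}

\begin{proof}
From $D_{\bar z}q=0$ we get
\begin{equation}\label{eq-dk}
D_{\bar z}\kappa=-u_{\bar z}\kappa.
\end{equation}
Hence $D_{\bar z}D_{\bar z}\kappa=(u_{\bar z}^2-u_{\bar z\bar z})\kappa=-\frac{\bar s}2\kappa$. This is \eqref{eq-willmore}, and it implies the second equation of \eqref{eq-integ}. The third equations of \eqref{eq-integ} and \eqref{eq-gcr} are the same. Finally, the operator $\partial_{\bar z}-2u_{\bar z}$ annihilates $ce^{2u}$, so
\[
\tfrac12\bar s_z=(\partial_{\bar z}-2u_{\bar z})u_{z\bar z}=(\partial_{\bar z}-2u_{\bar z})|\kappa|^2=(|\kappa|^2)_{\bar z}+2\langle D_{\bar z}\kappa,\bar\kappa\rangle.\qedhere
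\]
\end{proof}

\subsection{Local solutions and their minimality}
We identify a real analytic function near $z=0$ with its holomorphic extension in the variables $z$ and $w=\bar z$ to a bidisk $\Delta_r=\{|z|<r,\ |w|<r\}$. Conjugation becomes $\bar f(z,w)=\overline{f(\bar w,\bar z)}$, which preserves the supremum norm. Recall that a holomorphic function on $\Delta_r$ is zero if it vanishes on an open piece of $\{w=\bar z\}$.

\begin{lemma}\label{lem-picard}
Let $c(z)\in\C$, $q_0(z)\in\C^n$ and $a_0(z),\delta(z,w)\in\mathfrak{so}(n,\C)$ be holomorphic and bounded by $m$ on $\Delta_{r_0}$, with $\bar\delta=\delta$. For some $r=r(m,r_0,n)>0$, the equations
\begin{equation}\label{eq-picard}
\begin{gathered}
u=\int_0^z\!\!\int_0^w\Big(e^{-u-\bar u}\langle q,\bar q\rangle-\frac c4e^{2u}\Big)\dd w\,\dd z,\\
q=q_0-\int_0^w\bar aq\,\dd w,\qquad a=a_0+\frac12\int_0^w(\delta+\Omega)\,\dd w
\end{gathered}
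\end{equation}
have a unique holomorphic solution on $\Delta_r$ bounded by $m+1$. It solves \eqref{eq-gcr} and depends real analytically on the data. If $c$ is a real constant, then $u=\bar u$.
\end{lemma}

\begin{proof}
Consider the closed ball of radius $m+1$ in the Banach space of bounded holomorphic triples $(u,q,a)$ on $\Delta_r$. On this ball the integrands are bounded by $C$ and are $C$-Lipschitz, for some $C=C(m,n)$. Each integration multiplies the norm by at most $r$. So for $r=\min\{1,r_0,1/(2C)\}$ the right hand sides define a $\frac12$-contraction of the ball into its interior, which has a unique fixed point. The map is real analytic in the triple and the data, so the implicit function theorem gives the analytic dependence.

Differentiating \eqref{eq-picard} gives the first two equations of \eqref{eq-gcr} and $2a_w=\delta+\Omega$. Since $\bar\Omega=-\Omega$, the conjugate of the last equation is $2\bar a_z=\delta-\Omega$. Thus $a_w-\bar a_z=\Omega$.

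If $c$ is a real constant, the contraction preserves the closed subset $\{u=\bar u\}$, which therefore contains the fixed point.
\end{proof}

\begin{proposition}\label{prop-minimal}
Let $y$ be the Willmore immersion given by Lemma \ref{lem-willmore} for the solution in Lemma \ref{lem-picard}.
\begin{enumerate}
\item If $c$ is a real constant, $y$ is conformally equivalent to a minimal surface in $Q_c$.
\item If $q_0\not\equiv0$ and some open piece of $y$ is conformally equivalent to a minimal surface in a space form, then $c$ is a real constant.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Here $u$ is real, so Bonnet's theorem gives a minimal surface in $Q_c$. By \eqref{eq-ansatz} it has the same invariants $(s,\kappa,a)$ as $y$.

(2) Since $q\not\equiv0$, we may shrink the piece so that $\kappa\ne0$ on it. Let $e^{2\omega}|\dd z|^2$ be the metric of the minimal surface. Applying \eqref{eq-dk} to both surfaces gives $u_{\bar z}=\omega_{\bar z}$. So $u_{z\bar z}$ is real on the piece, and then so is $ce^{2u}$, by \eqref{eq-gcr}. Hence $ce^{2u}=\bar ce^{2\bar u}$ on all of $\Delta_r$. On $w=0$ we have $u=\bar u=0$, and this identity reads $c(z)=\overline{c(0)}$.
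\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}
Let $y$ be minimal in $Q_\varepsilon$, $\varepsilon=\pm1$. Take a coordinate $z$ centred at $p$ and a real analytic normal frame, and let $(u,q,a)$ be the corresponding solution of \eqref{eq-gcr}. Passing to the Bochner coordinate $\int_0^ze^{2u(\zeta,0)-u(0,0)}\dd\zeta$ replaces $u$ by $u(z,w)-u(z,0)-u(0,w)+u(0,0)$. So we may assume $u(z,0)=u(0,w)=0$.

Apply Lemma \ref{lem-picard} to the data
\begin{equation}\label{eq-data}
c=\varepsilon e^{2it},\qquad q_0=e^{-it}q(z,0),\qquad a_0=a(z,0),\qquad \delta=a_w+\bar a_z,
\end{equation}
with $r_0$ and $m$ independent of $t$, and with $m$ also bounding $(u,q,a)$. (The factor $e^{-it}$ serves only to match \cite{WW}.) We obtain solutions on one bidisk, analytic and $2\pi$-periodic in $t$. For $t=0$ the triple $(u,q,a)$ satisfies \eqref{eq-picard}, so by uniqueness it is the solution.

By Lemma \ref{lem-willmore} we can integrate the linear system \eqref{eq-structure} for each $t$, starting from the frame of $y$ at $p$. This gives an analytic family of Willmore immersions $y_t$ of $U'=\{|z|<r\}$ with $y_0=y_{2\pi}=y$.

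Since $c=\varepsilon$ for $t=0,\pi$ and $c=-\varepsilon$ for $t=\frac\pi2,\frac{3\pi}2$, assertion (1) follows from Proposition \ref{prop-minimal}(1). If $y$ is not totally umbilic, then $q\not\equiv0$. Since $q_w=-\bar aq$ is a linear ordinary differential equation in $w$, also $q(z,0)\not\equiv0$. For $t\notin\frac\pi2\mathbb Z$ the number $c$ is not real, so assertion (2) follows from Proposition \ref{prop-minimal}(2). \qed

\begin{example}
Let $n=2$ and $x=|z|^2/12$. Set
\[
\tau=1+3e^{2it}(x+x^2)+x^3,\qquad \sigma=1+4x+6x^2\cos2t+4x^3+x^4.
\]
Then $(\log\tau)_{z\bar z}=e^{2it}\sigma/(4\tau^2)$ and $(\log\sigma)_{z\bar z}=|\tau|^2/(3\sigma^2)$. So near $z=0$ the formulas
\[
e^{2u}=\frac{\sigma}{\tau^2},\qquad q=\frac{e^{-it}}{\sqrt{12\sigma}}\begin{pmatrix}1\\ i\end{pmatrix},\qquad aq=-\tfrac12(\log\sigma)_z\,q
\]
solve \eqref{eq-gcr} with $c=e^{2it}$. At $t=0$ the metric has curvature $\frac13$, and we have the Veronese surface. At $t=\frac\pi2$ the function $u$ is real again, and we recover the metric of the minimal disk in $\hh^4$ found in \cite[Section 5.3.1]{WW}.
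\end{example}

\section{On the $K^{\C}$-dressing actions of minimal surfaces}

In this section we identify our family with that of \cite{WW}, and then derive the form of the theorem which starts from a potential.

\subsection{Normalized potentials}
The conformal Gauss map $V$ takes values in $G/K$, where $G=SO^+(1,n+3)$ and $K=SO^+(1,3)\times SO(n)$. Let $F$ be an analytic lift with $F(0)=I$. Split $F^{-1}F_z=A+B$ into its block diagonal and off-diagonal parts, and solve $k^{-1}k'=A(z,0)$, $k(0)=I$. Wu's formula \cite{Wu} states that the normalized potential based at $0$ is $\lambda^{-1}kB(z,0)k^{-1}\dd z$.

The potential is determined by its upper right $4\times n$ block $\hat B_1$. By the formula, $\hat B_1$ is the map $\psi\mapsto\psi_z-D_z\psi$ at $(z,0)$, carried to the origin along $w=0$ by parallel transport for $D$ and for the induced connection $\nabla$ of $V$. The deformation of \cite{WW} is $\hat B_1\mapsto T_t\hat B_1$, where
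\[
T_t=\mathrm{diag}\left(\begin{pmatrix}\cos t&i\sin t\\ i\sin t&\cos t\end{pmatrix},I_2\right).
\]

\begin{proposition}\label{prop-potential}
Let $y$ be as in Proposition \ref{prop-minimal}, and let $Y_0,P_0,N_0$ be the values of $Y,Y_z,N$ at $0$. Put $f=\int_0^zc\,\dd z$, and solve $k_2^{-1}k_2'=a_0$, $k_2(0)=I$. Then
\begin{equation}\label{eq-potential}
\hat B_1=-2\Big(\bar P_0+\frac z2N_0-\frac f4Y_0-\frac{zf}4P_0\Big)(k_2q_0)^\top.
\end{equation}
\end{proposition}

\begin{proof}
We work on $w=0$, where $u=\bar u=s=0$. By \eqref{eq-structure} and \eqref{eq-dk}, $\psi_z-D_z\psi=-2\langle\psi,q_0\rangle h$ with $h=Y_{\bar z}+u_{\bar z}Y$. Put $\hat N=N+2u_{\bar z}Y_z$. From \eqref{eq-structure} and $u_{z\bar z}=|\kappa|^2-\frac c4$ we get
\[
\nabla_zY_z=0,\qquad\nabla_zY=Y_z,\qquad\nabla_z\hat N=-\tfrac c2Y_z,\qquad\nabla_zh=\tfrac12\hat N-\tfrac c4Y.
\]
Also $u_{\bar z}(0)=0$. After parallel transport we therefore have $Y_z=P_0$, $Y=Y_0+zP_0$ and $\hat N=N_0-\frac f2P_0$. One more integration shows that $h$ is the first bracket in \eqref{eq-potential}. The transport of $q_0$ is $k_2q_0$.
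\end{proof}

Take $N_0+\frac12Y_0$ and $-N_0+\frac12Y_0$ as the first two basis vectors of $\R^4_1$. Then $T_t$ multiplies $Y_0$ by $e^{it}$ and $N_0$ by $e^{-it}$, and fixes $P_0$ and $\bar P_0$. Let $R_t$ be the real rotation with $R_tP_0=e^{it}P_0$ which fixes $Y_0$ and $N_0$. For the data \eqref{eq-data}, formula \eqref{eq-potential} gives
\[
\hat B_1(y_t)=R_tT_t\hat B_1(y).
\]
So $R_t^{-1}y_t$ is exactly the dressing family of \cite{WW} for this basis.

\subsection{The $S^1$-dressing action in an arbitrary basis}
In \cite[Theorem 4.2]{WW} the basis need not be adapted to the surface. One starts from $\hat B_1=\hhh g^\top$, where $\hhh=(0,h_2,h_3,h_4)^\top$ is null, $h_2,h_3,h_4$ are linearly independent, and $g\not\equiv0$. Near the base point we may take $\hhh$ and $g$ holomorphic, with $\hhh(0)\ne0$.

If $T_{\pi/2}\hat B_1$ is to give a minimal immersion of a neighbourhood of $0$ into $\hh^{n+2}$, then necessarily
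\begin{equation}\label{eq-regular}
\langle\hhh',\hhh'\rangle\ne0\quad\text{and}\quad|h_2|^2<|h_3|^2+|h_4|^2\qquad\text{at }z=0.
\end{equation}
Indeed, by Section 3.3 such an immersion has, in a suitable coordinate, the potential \eqref{eq-potential} with $f=-z$. The derivative of the first bracket is then non-null, and $\langle\bar P_0,P_0\rangle>0$. These conditions are also sufficient.

\begin{theorem}
Let $\hhh$ and $g$ be as above and satisfy \eqref{eq-regular}. Then the $T_t\hhh g^\top$, $t\in[0,2\pi]$, are the normalized potentials of an analytic family of Willmore immersions $y_t$ of a neighbourhood of $0$. They are not totally umbilic and have properties \textup{(1)} and \textup{(2)} of Theorem \ref{thm-main}.
\end{theorem}

\begin{proof}
At $0$ we have $\langle T_t\hhh,\overline{T_t\hhh}\rangle=|h_2|^2\cos2t+|h_3|^2+|h_4|^2>0$. So we can choose an initial frame $Y_0,P_0,N_0$, analytically in $t$, with $\bar P_0$ proportional to $T_t\hhh(0)$. Since $T_t\hhh$ is null, its expansion in this frame has the form
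\[
T_t\hhh=\phi\Big(\bar P_0+\frac\zeta2N_0-\frac f4Y_0-\frac{\zeta f}4P_0\Big),\qquad\phi(0)\ne0,\quad\zeta(0)=f(0)=0.
\]
As $\langle\hhh',\hhh'\rangle=\frac14\phi^2\zeta'f'$, the function $\zeta$ is a coordinate near $0$. In this coordinate apply Lemmas \ref{lem-picard} and \ref{lem-willmore} with
\[
c=\frac{\dd f}{\dd\zeta},\qquad q_0=-\frac{\phi g}2\,\frac{\dd z}{\dd\zeta}\not\equiv0,\qquad a_0=\delta=0.
\]
By Proposition \ref{prop-potential} we get a Willmore immersion with the required potential. By compactness, one neighbourhood of $0$ serves for all $t$.

If $c$ is a real constant, then $v=N_0+\frac c2Y_0$ is a real vector orthogonal to $T_t\hhh$, and $\langle v,v\rangle=-c$. Conversely, let $v\neq0$ be real and orthogonal to $T_t\hhh$. Then $v$ is orthogonal to $P_0$ and $\bar P_0$, so $v=\alpha N_0+\beta Y_0$ with $\alpha f=2\beta\zeta$. Thus $\alpha\ne0$ and $c=2\beta/\alpha$ is a real constant.

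By linear independence, the constant vectors orthogonal to $T_t\hhh$ form the line $\C(\cos t,i\sin t,0,0)^\top$. This line contains a real timelike vector for $t\in\pi\mathbb Z$, a real spacelike vector for $t\in\frac\pi2+\pi\mathbb Z$, and no non-zero real vector otherwise. Proposition \ref{prop-minimal} finishes the proof.
\end{proof}

\begin{remark}
The potentials of \cite[Theorem 4.3]{WW}, which start in $\hh^{n+2}$, form the same families with $t$ shifted by $\frac\pi2$, because $(h_1,0,h_3,h_4)^\top=T_{\pi/2}(0,-ih_1,h_3,h_4)^\top$.
\end{remark}

\end{document}
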